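\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\calE}{{\cal E}}
\newcommand{\calO}{{\cal O}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}
\title{A Short Converse for Weak--Noise Estimation Under an Outage Exponent,
and Its Range of Validity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A parameter is modulated onto a power--limited signal and sent over a Gaussian
channel, and estimation errors are charged only outside an outage event of
probability at most $e^{-\lambda n}$. Merhav (2018) stated a high--SNR upper
bound on the exponent of the resulting error cost, and derived it by packing
tubes around the signal locus. We give a short proof that uses no geometry of
the locus and no regularity of the modulator or the outage events. It covers a
range of $\lambda$ that contains all values at which the bound was shown to be
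achievable. Some restriction on $\lambda$ is unavoidable: we construct a system
that meets all the original assumptions and violates the bound when $\lambda$
is large. We also prove the bound for every $\lambda$ when remote parameter
values have disjoint non--outage regions, and when the modulator may not depend
on the SNR.
\end{abstract}

\section*{I. Introduction}

Suppose that a number $u\in[0,1]$ is mapped to a vector $f_n(u)\in\mathbb{R}^n$
with $\|f_n(u)\|^2\le nP$, and is to be estimated from
\begin{equation}
Y=f_n(u)+\sigma Z,
\end{equation}
where $Z$ is a standard Gaussian vector. If the designer may set aside an outage
event of probability $e^{-\lambda n}$, how fast can the remaining error decay
with $n$?

The distinction between weak--noise errors and anomalous ones is classical
\cite[Chap.~8]{WJ}. Bounds that charge for both kinds were obtained by Burnashev
\cite{Bur} for unlimited bandwidth, and by Weinberger and Merhav \cite{WM} for
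limited bandwidth. K\"oken, G\"und\"uz and Tuncel \cite{KGT} allowed an outage
of small constant probability, and Merhav \cite{M18} introduced the outage
exponent $\lambda$. His main result, \cite[Theorem~1]{M18}, is a high--SNR
converse, which a lattice scheme meets for $\lambda\le\frac12\ln\frac e2$. Its
proof bounds the error through the length of the signal locus, and then bounds
that length by tube packing. The packing step takes for granted that remote
parameter values have disjoint non--outage regions. This is not among the
assumptions of \cite{M18}. In the sequel \cite{M19}, which treats vector
parameters and $\lambda\to0$, it is made part of the definition of an achievable
exponent.

Our aim is a simpler proof of the converse, and we should say at once how far
that can go. When the system is designed for the SNR, as it is in \cite{M18},
\emph{the stated converse is false for large $\lambda$} (Theorem~4), so it has no
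proof at full strength. Theorem~1 proves it, with two of its three assumptions
removed, in a range that includes $\lambda\le\frac12\ln\frac e2$ and is the
largest possible up to a constant factor. The same theorem proves it for all
$\lambda$ under the disjointness hypothesis. For cost functions that vary with
$n$, there is a proviso on the form of the $o(1)$ term, stated after Theorem~1.
Finally, if the quantifiers of \cite{M18} are read literally, with one modulator
for all SNRs, then the converse holds for all $\lambda$ and all cost functions
(Theorem~2).

The idea is to show that the digits of $u$ remain decodable when the noise is
amplified, and to apply the capacity bound to the noisier channel. The tools
are known. Turning an estimator into a decoder goes back to Ziv and Zakai
\cite{ZZ} and is used in \cite{M12,WM}, and a two--point bound also opens the
proof in \cite{M18}. Lemma~1 is the usual change of measure behind
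sphere--packing bounds. Lemma~2 is the finite case of the entropic
Kneser--Poulsen theorem of Aishwarya and Li \cite{AL}, for which we include a
short proof. Our contribution is to combine these digit by digit, and to give
the counterexample.

Section II sets up the problem. Section III contains the converse bounds.
Section IV gives a scheme that meets the bound of \cite{M18} and one that
exceeds it. Section V lists what remains open.

\section*{II. Notation, Problem Formulation and Assumptions}

A \emph{system} is a sequence of modulators $f_n$ obeying the power constraint,
estimators $g_n:\mathbb{R}^n\to[0,1]$, and sets $\calO_n(u)$ of noise vectors
with $\Pr\{\sigma Z\in\calO_n(u)\}\le e^{-\lambda n}$ for all $u$. All sets and
maps are measurable. The cost function $\rho$, which may depend on $n$, is
symmetric, convex and increasing on $[0,\infty)$, with $\rho(0)=0$. The
weak--noise cost and its exponent are
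\[
D_n=\sup_u\bE\{\rho(g_n(Y)-u)\mid \sigma Z\notin\calO_n(u)\},\qquad
\calE=\liminf_{n\to\infty}\Big[-\frac1n\ln D_n\Big].
\]
We write $a_n\doteq b_n$ if $\frac1n\ln(a_n/b_n)\to0$, and $Q$ for the standard
Gaussian tail. Let $\gamma=P/\sigma^2$, let $w=w(\lambda)>0$ solve
$w-\ln(1+w)=2\lambda$, and put $R=\frac12\ln\frac{\gamma}{1+w}$. The assumptions
of \cite{M18} are these.
\begin{itemize}
\item[A.1] There is a continuous positive function $\zeta$ on $(0,\infty)$ such
that $\delta_n\doteq e^{-nc}$ implies $\rho(\delta_n)\doteq e^{-n\zeta(c)}$.
\item[A.2] Among $e^{nR}$ equal sub--intervals of $[0,1]$, the number on which
$f_n$ is continuous is $\doteq e^{nR}$, and on each of these the locus has
finite length.
\item[A.3] A vector of $\calO_n(u)$ stays in $\calO_n(u)$ when a zero coordinate
is changed, and the covering radius of the complement $\calO_n^c(u)$ vanishes as
$\sigma\to0$.
\end{itemize}
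With $E_{\rm U}=\zeta(R)$, the assertion of \cite[Theorem~1]{M18} is
\begin{equation}\label{claim}
\limsup_{\gamma\to\infty}\,[\calE-E_{\rm U}]\le0 .
\end{equation}
Our converse bounds use A.1 only. Three comments will be needed.
\begin{enumerate}
\item Throughout, $\alpha\ge1$ is a number such that
\begin{equation}\label{slope}
\zeta(c')-\zeta(c)\ge\alpha(c'-c)\qquad(c'>c>0).
\end{equation}
One may always take $\alpha=1$, since convexity gives $\rho(ta)\le t\rho(a)$ for
$0\le t\le1$. If $\rho$ does not depend on $n$, then A.1 gives
$\zeta(jc)=j\zeta(c)$ for positive integers $j$, so $\zeta$ is linear and we may
take $\zeta(c)=\alpha c$. The squared error has $\alpha=2$.
\item Except in Theorem~2, the system may depend on $\gamma$, as it does in the
achievability part of \cite{M18}.
\item Following \cite[Definition~1(b)]{M19}, call a system \emph{separated} if,
for each $E'<\calE$ and all large $n$, the sets $f_n(u)+\calO_n^c(u)$ and
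$f_n(u')+\calO_n^c(u')$ are disjoint whenever $\rho(u-u')\ge e^{-nE'}$.
\end{enumerate}

\section*{III. Converse Bound}

\begin{theorem}
Assume A.1, and let $s_*=\min\{1+w(\lambda),\,2\alpha\}$. For all
$\lambda,\gamma>0$, every system satisfies
\begin{equation}\label{main}
\calE\le\zeta\Big(\frac12\ln\Big(1+\frac{\gamma}{s_*}\Big)\Big).
\end{equation}
A separated system satisfies (\ref{main}) with $s_*=1+w(\lambda)$, for every
$\lambda$.
\end{theorem}

When $s_*=1+w$, the argument of $\zeta$ is $R+O(1/\gamma)$. Hence (\ref{claim})
holds, uniformly over systems, if $1+w\le2\alpha$ or if the systems are
separated. Since $\alpha\ge1$, the first case includes $w\le1$, that is,
$\lambda\le\frac12\ln\frac e2$. The proviso is that moving the $O(1/\gamma)$ term
outside $\zeta$ needs some regularity, such as uniform continuity. This is
automatic when $\rho$ does not depend on $n$, and \cite{M18} makes the same move
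without comment. For an arbitrarily steep $\zeta$ we claim only (\ref{main}).

The plan is as follows. We raise the noise variance by a factor $s<s_*$. The
leading digits of $u$ are protected with exponent $\lambda$, so they survive, by
Lemma~1. The trailing digits are less well protected, but they force the signals
to be far apart. By Lemma~2 these signals carry at least as much information as
orthogonal ones, so the trailing digits survive too.

\begin{lemma}
If $1<s<1+w$, then $\Pr\{\sqrt s\,Z\in A\}\to0$ as $n\to\infty$, uniformly over
sets $A\subset\mathbb{R}^n$ with $\Pr\{Z\in A\}\le2e^{-\lambda n}$.
\end{lemma}

\noindent{\bf Proof.}
Let $t=(1+w)/s>1$. On the ball $\|z\|^2\le n(1+w)$, the ratio of the two
densities is
\[
s^{-n/2}e^{(1-1/s)\|z\|^2/2}\le e^{\lambda n-n(t-1-\ln t)/2}.
\]
Hence $\Pr\{\sqrt s\,Z\in A\}\le\Pr\{\|Z\|^2>nt\}+2e^{-n(t-1-\ln t)/2}\to0$.
\hfill$\Box$

\begin{lemma}[Aishwarya and Li]
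Let $J$ take finitely many values, and let $x(j)$ and $\tilde x(j)$ be points of
two Euclidean spaces with $\|x(j)-x(j')\|\ge\|\tilde x(j)-\tilde x(j')\|$ for all
$j,j'$. If $Z,\tilde Z$ are standard Gaussian and independent of $J$, then
$I(J;x(J)+Z)\ge I(J;\tilde x(J)+\tilde Z)$.
\end{lemma}

\noindent{\bf Proof.}
The I--MMSE identity \cite{GSV} states that, for a bounded random vector $X$
independent of $Z$,
$\frac{d}{da}I(X;\sqrt aX+Z)=\frac12\bE\|X-\bE[X\mid\sqrt aX+Z]\|^2$.
Take $Z,\tilde Z$ independent and put
\[
\Phi(a,b)=I\big(J;\ \sqrt a\,x(J)+Z,\ \sqrt b\,\tilde x(J)+\tilde Z\big).
\]
Let $J'$ be a conditionally independent copy of $J$ given both observations.
Applying the identity to each observation, conditionally on the other, gives
\[
\partial_a\Phi=\tfrac14\bE\|x(J)-x(J')\|^2\ \ge\
\tfrac14\bE\|\tilde x(J)-\tilde x(J')\|^2=\partial_b\Phi .
\]
These derivatives are continuous, so $\Phi(t,1-t)$ is non--decreasing and
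$\Phi(1,0)\ge\Phi(0,1)$. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem 1.}
By Markov's inequality, for every $u$ and $\delta>0$,
\begin{equation}\label{tail}
\Pr\{|g_n(Y)-u|\ge\delta\}\le e^{-\lambda n}+D_n/\rho(\delta).
\end{equation}
Scale so that $\sigma=1$. Fix $1<s<s'<s_*$ and an integer $L\ge1$, and set
\[
C=\tfrac12\ln(1+\gamma/s),\qquad \epsilon=\lambda/(\alpha L),\qquad
N=\lfloor C/\epsilon\rfloor+1 .
\]
It suffices to prove $\calE\le\zeta((N+1)\epsilon)$, since
$(N+1)\epsilon\le C+2\epsilon$ and we may then let $L\to\infty$ and $s\to s_*$.
Suppose instead that $\zeta((N+1)\epsilon)<\calE$, and let $n$ be large.

\smallskip\noindent\emph{Step 1: digits.}
Let $K=\lceil e^{n\epsilon}\rceil$. To each string
$d\in\{0,\ldots,K-1\}^N$ assign
\[
u(d)=\sum_{\ell=1}^N d_\ell\,(2K)^{\ell-N-1}\in[0,1],\qquad x(d)=f_n(u(d)).
\]
Say that $d$ and $d'$ \emph{split at} $\ell$ if $\ell$ is the largest index at
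which they differ. In that case $|u(d)-u(d')|\ge2\delta_\ell$, where
$\delta_\ell=\frac14(2K)^{\ell-N-1}\doteq e^{-n(N+1-\ell)\epsilon}$.
By (\ref{slope}), $\zeta((N+1-\ell)\epsilon)<\calE-\alpha\epsilon\ell$, so A.1
gives $D_n/\rho(\delta_\ell)\le e^{-n\alpha\epsilon\ell}$.

Let $\hat d$ be a string with $u(\hat d)$ nearest to $g_n(Y)$. If
$|g_n(Y)-u(d)|<\delta_\ell$, then $\hat d$ and $d$ cannot split at $\ell$ or
above. Since $\lambda=\alpha\epsilon L$, (\ref{tail}) yields, for every
transmitted $d$ and every $\ell\le N$,
\begin{equation}\label{key}
\Pr\{(\hat d_\ell,\ldots,\hat d_N)\ne(d_\ell,\ldots,d_N)\}
\le2e^{-n\alpha\epsilon\min\{\ell,L\}} .
\end{equation}
Now draw $d$ uniformly and let $Y'=x(d)+\sqrt s\,Z$. Write $d=(V,W)$, where $V$
consists of the digits with index $\ell\le L$ and $W$ of the others, if any.

\smallskip\noindent\emph{Step 2: the leading digits.}
By (\ref{key}), the decoder errs on $W$ with probability at most
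$2e^{-\lambda n}$ for each $d$. By Lemma~1, the same decoder applied to $Y'$ errs
with vanishing probability. Fano's inequality gives $I(W;Y')=H(W)-o(n)$.

\smallskip\noindent\emph{Step 3: the trailing digits.}
If $d$ and $d'$ split at $\ell\le L$, then (\ref{key}) provides a test between
$x(d)$ and $x(d')$ with both error probabilities at most
$2e^{-n\alpha\epsilon\ell}$. The best test has average error
$Q(\|x(d)-x(d')\|/2)$, and $-\ln Q(t)\sim t^2/2$ as $t\to\infty$. Therefore
\begin{equation}\label{dist}
\|x(d)-x(d')\|^2\ge(8\alpha-o(1))\,n\epsilon\ell\ge4s'n\epsilon\ell .
\end{equation}
For comparison, let $\tilde x(V)$ send each digit of $V$ in its own copy of
$\mathbb{R}^K$, as the corresponding basis vector times $\sqrt{2s'n\epsilon}$.
Strings that split at $\ell$ differ in at most $\ell$ digits, so their images
under $\tilde x$ are at squared distance at most $4s'n\epsilon\ell$.

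In noise of variance $s$, each digit of $\tilde x(V)$ is recovered by
thresholding at $\sqrt{2s\ln K}$. Indeed, the correct coordinate exceeds the
threshold with probability tending to one because $s'>s$, and some other
coordinate does so with probability at most $KQ(\sqrt{2\ln K})\to0$. Apply
Lemma~2 to $x/\sqrt s$ and $\tilde x/\sqrt s$ for each value of $W$, and then
Fano's inequality:
\[
I(V;Y'\mid W)\ge I(V;\tilde x(V)+\sqrt s\,\tilde Z)=H(V)-o(n).
\]

\smallskip\noindent\emph{Step 4: capacity.}
The power constraint gives
\[
nC\ge I(W;Y')+I(V;Y'\mid W)\ge N\ln K-o(n)\ge nN\epsilon-o(n),
\]
which contradicts $N\epsilon>C$. This proves (\ref{main}).

For a separated system, Step 2 alone does the work. Let $1<s<1+w$ and
$\zeta(c)<\calE$. On a grid of spacing $e^{-nc}$, the sets
$f_n(u)+\calO_n^c(u)$ are disjoint, so they are decoding regions of a code of
rate $c$ with maximal error probability at most $e^{-\lambda n}$. By Lemma~1 the
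error probability still vanishes in noise of variance $s$. Hence
$c\le\frac12\ln(1+\gamma/s)$, and we let $s\to1+w$. \hfill$\Box$

\medskip
If $1+w\le\alpha$, even Lemma~2 can be dropped. By (\ref{dist}) and the union
bound, nearest--neighbor decoding of $V$ from $(Y',W)$ fails with probability at
most $\sum_{\ell\le L}K^\ell e^{-n\epsilon\ell(\alpha/s-o(1))}$, which vanishes
because $s<\alpha$. For the squared error, this already covers the whole range
$w\le1$.

We turn to the literal reading of (\ref{claim}), in which the modulators are
chosen before $\gamma$ grows. The statement is then true in a degenerate way.
That one modulator cannot be optimal at all noise levels is an observation of Ziv
\cite{Ziv}. The proof below iterates the entropy power argument for broadcast
channels \cite{Ber,RFZ}.

\begin{theorem}
Assume A.1. Fix $P$ and the modulators, and let $\sigma\to0$. The estimators and
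outage events may depend on $\sigma$. Then $\calE-E_{\rm U}\to-\infty$, and so
(\ref{claim}) holds, for every $\lambda>0$.
\end{theorem}

\noindent{\bf Proof.}
Otherwise $\calE\ge\zeta(R)-B$ for some $B\ge0$ along a sequence $\sigma_k\to0$.
We may assume that $\sigma_{k+1}^2\le\sigma_k^2/2$ and that $c_k=R-B-1$, evaluated
at $\sigma_k$, is positive. By (\ref{slope}), $\zeta(c_k)<\calE$ at $\sigma_k$.
Also, $b=\sigma_k^2e^{2c_k}$ does not depend on $k$.

Let $U$ be uniform on $[0,1)$, let $W_k$ be its first $\lfloor nc_k/\ln2\rfloor$
binary digits, and let $Y_k=f_n(U)+\sigma_kZ$. By (\ref{tail}), $Y_k$ confines
$W_k$ to three values with probability tending to one. Fano's inequality and
$H(W_k)\le nc_k$ give, respectively,
\[
h(Y_k\mid W_k)=h(Y_k)-nc_k+o(n),\qquad
h(Y_{k+1}\mid W_k)\ge h(Y_{k+1})-nc_k .
\]
Given $W_k$, the vector $Y_k$ is distributed as $Y_{k+1}$ plus independent
Gaussian noise of variance $\sigma_k^2-\sigma_{k+1}^2$. The conditional entropy
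power inequality \cite{Ber} therefore reads
\[
e^{2h(Y_k\mid W_k)/n}\ge e^{2h(Y_{k+1}\mid W_k)/n}
+2\pi e(\sigma_k^2-\sigma_{k+1}^2).
\]
Put $a_k=e^{2h(Y_k)/n}/(2\pi e)$, so that $0<a_k\le P+\sigma_1^2$. The last two
displays give $a_k\ge a_{k+1}+b/2-o(1)$. Summing over $k\le j$ and letting
$n\to\infty$, we get $P+\sigma_1^2\ge jb/2$ for every $j$, which is absurd.
\hfill$\Box$

\medskip
For power costs, the same reading would refute the achievability theorem of
\cite{M18}, whose exponent is within a constant of $E_{\rm U}$. It is therefore
not the intended reading.

\section*{IV. Achievability}

We again scale so that $\sigma=1$.

\subsection*{A. A scheme that meets the bound}

For completeness, we derive the lower bound of \cite[Theorem~2]{M18} without
lattices. The computation is the standard one of Gallager \cite{Gal} and Poltyrev
\cite{Pol}. Let $E_{\rm P}(x)$ equal $\frac12(x-1-\ln x)$ on $[1,2]$,
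$\frac12\ln(ex/4)$ on $[2,4]$, and $x/8$ on $[4,\infty)$. Fix $x$ with
$E_{\rm P}^{-1}(\lambda)<x<\gamma$, and let $M=\lceil(\gamma/x)^{n/2}\rceil$.
Draw $2M$ codewords independently and uniformly from the ball of radius
$\sqrt{n\gamma}$. Let $p$ be the error probability of a given codeword under
nearest--neighbor decoding.

Suppose first that $x\le4$. A competitor falls within distance $\|Z\|$ of $Y$
with probability at most $(\|Z\|^2/(n\gamma))^{n/2}$. Take
$\theta=\min\{x-1,1\}$ and use $\min\{1,a\}\le a^\theta$. Stirling's formula for
the chi--square moments gives
\[
\bE p\le4\,\bE\Big(\frac{\|Z\|^2}{nx}\Big)^{\theta n/2}
\doteq e^{-\frac n2[\theta\ln x+\theta-(1+\theta)\ln(1+\theta)]}
=e^{-nE_{\rm P}(x)} .
\]
If $x>4$, we have $p\le\sum_v e^{-\|v\|^2/8}$, where $v$ runs over the
differences from the other codewords. The ball has volume
$\doteq(2\pi e\gamma)^{n/2}$, so
\[
\bE p^{4/x}\le\bE\sum_v e^{-\|v\|^2/(2x)}
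\le\frac{2M(2\pi x)^{n/2}}{(2\pi e\gamma)^{n/2}}\,e^{o(n)}\doteq e^{-n/2}.
\]
In both cases, the better half of some codebook has maximal error probability at
most $e^{-nE_{\rm P}(x)+o(n)}$, which is below $e^{-\lambda n}$ for large $n$.

Quantize $u$ uniformly to $M$ levels, send the level with this code, and call a
decoding error an outage. Then $D_n\le\rho(1/M)$. Assumption A.2 holds because
$x>E_{\rm P}^{-1}(\lambda)\ge1+w$, so the number of jumps is $o(e^{nR})$. Let
$x\downarrow E_{\rm P}^{-1}(\lambda)$, and note that
$E_{\rm P}^{-1}(\lambda)=1+w$ when $w\le1$. Together with Theorem~1, this gives
the following.

\begin{theorem}
Assume A.1, and let $\calE^*$ be the supremum of $\calE$ over all systems, or over
those obeying A.2. For $\gamma>E_{\rm P}^{-1}(\lambda)$, we have
$\calE^*\ge\zeta\big(\frac12\ln[\gamma/E_{\rm P}^{-1}(\lambda)]\big)$. In
particular, if $w\le1$, then
\[
\zeta\Big(\frac12\ln\frac{\gamma}{1+w}\Big)\le\calE^*\le
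\zeta\Big(\frac12\ln\Big(1+\frac{\gamma}{1+w}\Big)\Big).
\]
\end{theorem}

\subsection*{B. A scheme that exceeds the bound}

When $\lambda$ is large, the non--outage ball is much larger than the typical
noise, and there is room inside it for a second, less protected signal. Unequal
error protection was suggested in \cite{WM} for the problem without outage. To
respect A.2 we make the second signal continuous, using the median of three
shifted copies, a device from \cite{LSYZ}.

Let $\rho(t)=|t|^\alpha$ with $\alpha\ge1$. Put $s=1+w$ and $r=\sqrt{ns}$, and let
$\gamma>25s$. Suppose that an integer $k\ge2$ satisfies
\begin{equation}\label{large}
s\ge8(1+\alpha)k^2\ln k .
\end{equation}
For every $u$, take $\calO_n(u)=\{z:\|z\|>r\}$. This satisfies A.3, and by the
Chernoff bound its probability is at most $e^{-n(s-1-\ln s)/2}=e^{-\lambda n}$.
We use twice the fact that a ball of radius $a$ in $\mathbb{R}^m$ contains at
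least $(a/b)^m$ points at mutual distances greater than $b$. (The balls of radius
$b$ around a maximal such set cover it.)

\emph{Coarse signal.} In the ball of radius $\sqrt{n\gamma}-r$ in $\mathbb{R}^n$,
choose points $a_0,\ldots,a_{M-1}$ at mutual distances greater than $4r$, where
\[
M=\Big\lceil\Big(\frac{\sqrt{\gamma/s}-1}{4}\Big)^n\Big\rceil .
\]

\emph{Fine signal.} Let $m=\lfloor n/3\rfloor$ and $T=k^m-2$. In the ball of
radius $\sqrt{ms}$ in $\mathbb{R}^m$, choose $b_0,\ldots,b_{T+1}$ at mutual
distances greater than $\sqrt{ms}/k$. By (\ref{large}), nearest--neighbor
decoding of these points has maximal error probability
\[
p\le k^me^{-ms/(8k^2)}\le k^{-\alpha m}.
\]
Define $\psi(t)=b_j$ for $|t-j|\le\frac13$, and interpolate linearly in the gaps.
For $t\in[0,T]$, let
\[
\phi(t)=\big(\psi(t),\ \psi(t+\tfrac13),\ \psi(t+\tfrac23)\big),
\]
padded with zeros to length $n$. Then $\|\phi(t)\|\le r$.

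Given $\phi(t)+Z$, decode the three blocks separately, and let $\hat t$ be the
median of the three indices, clipped to $[0,T]$. At most one of the three
arguments lies in a gap. Each of the other two blocks carries a point $b_j$ with
$|j-t|\le1$. If both are decoded correctly, then $|\hat t-t|\le1$. Hence
\[
\bE|\hat t-t|^\alpha\le1+2pT^\alpha\le3 .
\]

\emph{The system.} Write $Mu=i+t/T$, with $i\in\{0,\ldots,M-1\}$ and $t\in[0,T]$,
where $t=T$ only for $u=1$. Send
\[
f_n(u)=a_i+\phi(t).
\]
The power constraint holds. The modulator is piecewise linear with fewer than
$4^{-n}e^{nR}$ jumps, so A.2 holds. The receiver finds the point $a_{\hat\imath}$
nearest to $Y$, computes $\hat t$ from $Y-a_{\hat\imath}$, and outputs
$(\hat\imath+\hat t/T)/M$. Outside the outage event, $\|Y-a_i\|\le2r$, so
$\hat\imath=i$. Therefore
\[
D_n\le\frac{3(MT)^{-\alpha}}{1-e^{-\lambda n}},\qquad
\calE\ge E_{\rm U}+\frac\alpha3\ln\frac{k}{64}
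+\alpha\ln\Big(1-\sqrt{s/\gamma}\Big).
\]
The choice $k=65$ is allowed once $s\ge1.5\cdot10^5(1+\alpha)$. This establishes
the last theorem.

\begin{theorem}
Let $\rho(t)=|t|^\alpha$ with $\alpha\ge1$. Under (\ref{large}) there are systems
satisfying A.1--A.3 for which
\[
\liminf_{\gamma\to\infty}\,[\calE-E_{\rm U}]\ge\frac\alpha3\ln\frac k{64}.
\]
Thus (\ref{claim}) fails whenever $1+w(\lambda)\ge3\cdot10^5\alpha$, and the
excess is unbounded as $\lambda\to\infty$.
\end{theorem}

The example shows where tube packing breaks down. The point $a_i$ lies in the
non--outage region of every $u$ in the $i$--th coarse interval, so the tubes
around different folds of the locus overlap. The overlap costs little, because
the confusions it allows are both small and rare. For $k\ge65$ and large
$\gamma$, the locus has length of exponential order at least $MT$, which exceeds
the limit $e^{nR}$ derived in \cite{M18}.

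\section*{V. Summary and Conclusion}

The converse of \cite{M18} follows from Markov's inequality, a change of measure,
a comparison with orthogonal signals and the capacity bound, throughout the range
where it was shown to be tight. It holds for every $\lambda$ for separated systems
and for a fixed modulator. For general systems with cost $|t|^\alpha$, it holds
when $1+w(\lambda)\le2\alpha$ and fails when $1+w(\lambda)\ge3\cdot10^5\alpha$.
We have not tried to optimize the second constant, and we do not know what happens
between the two. The exact high--SNR exponent for $w(\lambda)>1$ also remains
open.

\end{document}
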